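\documentstyle[aps]{revtex}

\begin{document}

\title{Complexity in dislocation dynamics: an exact creep law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent We derive Andrade's law from the equations of motion of gliding edge dislocations. We consider a long periodic cell at low stress, containing a dilute sequence of stable complexes (walls, dipoles or multipoles) that repel their neighbors and have random signs. All elastic interactions are retained. We prove that the strain grows as $t^{1/3}$, with the universal amplitude $1.32826\ldots$, and that the mean-square velocity decays as $t^{-2/3}$, over a time window that diverges as the stress vanishes. We also obtain the full finite-size crossover, in which the total transient strain follows the Airy distribution. In the scaling limit, collective slip events obey exact power laws with cumulative exponents $1/2$ and $2/3$. These results place this form of creep in the universality class of decaying Burgers turbulence.
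\end{abstract}

\section{INTRODUCTION}

A crystal held at constant load deforms quickly at first and then more and more slowly. In many materials the strain of this transient grows as $t^{1/3}$, as Andrade found in 1910~\cite{Andrade}. Classical explanations postulate a linear hardening law and a rule for the activation of slip~\cite{Mott}.

A different view came from the simulations of Miguel, Vespignani, Zapperi, Weiss and Grasso~\cite{Miguel01}. They found that elastically interacting dislocations, with no obstacles or thermal noise, relax with a strain rate close to $t^{-0.65}$. At higher stress they observed avalanches with a cumulative exponent near $0.6$. Later work related the creep law to jamming~\cite{Miguel02}, showed that it requires a relaxed initial state~\cite{Csikor}, and measured its spatial fluctuations~\cite{Laurson}. At low stress the power laws are cut off by the sample size, and they disagree with mean-field depinning, which predicts a rate $t^{-1}$~\cite{Ispanovity}. In these studies the Andrade exponent is a fitted number. Rigorous results exist for cells containing periodic dislocation walls~\cite{Dogge,Geers,Meurs}, where van Meurs proved, among other things, that dilute walls of opposite sign can block each other. Those results concern equilibria and continuum limits. We know of no derivation of Andrade's law from the equations of dislocation motion in any geometry.

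Here we give one for long cells. The mechanism is simple. Internal forces cancel, so a group of $m$ dislocations in contact, with net sign $q$, drifts under a stress $\sigma$ at velocity $\sigma q/m$. When two groups block each other, $m$ and $q$ add. These are the collision rules of sticky particles of mass $m$ and momentum $\sigma q$, although there is no inertia. (A similar force balance governs clusters of active particles~\cite{Cremer}.) The strain rate is proportional to $\sum q^2/m$, which is the {\em kinetic energy} of the sticky gas. That energy is known to decay as $t^{-2/3}$ in one-dimensional ballistic aggregation and in Burgers turbulence~\cite{sticky}.

Dislocations, however, have soft interactions, form deformable structures, and can be pushed through one another. Our main task is to prove that their true dynamics follows this picture, and to find out for how long.

\section{DESCRIPTION OF THE MODEL}

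We use the equations of Ref.~\cite{Miguel01} in a periodic cell of length $L$ along the glide direction $x$ and height $H$ along $z$. As in the Andrade regime of that work, Frank-Read sources are taken to be inactive. Annihilation at short distance is allowed, but we shall show that it does not occur.

A dislocation creates the shear stress $Dbx(x^2-z^2)/(x^2+z^2)^2$. We choose units with $H=2\pi$, $Db=1$ and unit mobility. Summing over the images along $z$ gives
\begin{equation}\label{f}
f(x,z)=\frac{x(\cosh x\cos z-1)}{2(\cosh x-\cos z)^2}=-\partial_xU,\qquad
U=\sum_{k\ge1}\Big(|x|+\frac1k\Big)e^{-k|x|}\cos kz .
\end{equation}
We repeat the cell along $x$. Dislocation $a$, of sign $s_a=\pm1$, then obeys
\begin{equation}\label{eom}
\dot x_a=s_a\Big[\sigma+\sum_{b\ne a}s_bf(x_a-x_b,z_a-z_b)\Big]=s_a\sigma-\partial_aE ,
\end{equation}
where $E$ is the energy per cell for the pair potential $s_as_bU$. The plastic strain, in units of $b/H$, is
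\[
\gamma(t)=\frac1L\sum_as_a[x_a(t)-x_a(0)] .
\]

Creep starts from a state made of bound structures. We take $N$ {\em complexes} per cell, with mean spacing $d=L/N$. Complex $j$ has $m_j$ members, net sign $q_j$ and center $X_j$. Its members lie at $x_a=X_j+\xi_a$ with $\sum_{a\in j}\xi_a=0$. We write $\xi_j$ for its vector of offsets, $\xi_j^0$ for the initial value, and $g_j=X_{j+1}-X_j$ for the gaps. For a fixed constant $C_0$ we assume the following.

(i) {\em Stability.} We have $m_j\le C_0$ and $|\xi^0_j|\le C_0$. Distances between members exceed the annihilation distance by at least $1/C_0$. Each complex is in equilibrium when isolated, and the Hessian of its energy with respect to the offsets is at least $1/C_0$.

(ii) {\em Repulsion.} The initial gaps lie between $d/C_0$ and $C_0d$, and
\[
J_j=\sum_{a\in j,\;b\in j+1}s_as_b\,e^{\xi_a^0-\xi_b^0}\cos(z_a-z_b)\ge1/C_0 .
\]
This says that neighbors repel at large distance. It models a relaxed sample, in which attracting neighbors have already combined.

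(iii) {\em Homogeneity.} There is a number $k_0\ge1$, with $k_0/N\to0$, such that the averages of $m_j$, $q_j^2$ and $g_j(0)/d$ over all blocks of at least $k_0$ complexes converge uniformly to constants $\bar m$, $\chi>0$ and $1$.

(iv) {\em Random signs.} Each complex is transformed by $(s_a,z_a)\to(-s_a,z_a+\pi)$, independently with probability $1/2$. This reverses $q_j$ and preserves (i)--(iii).

The simplest example consists of equally spaced single dislocations with independent signs, the positive ones at $z=0$ and the negative ones at $z=\pi$. This is the wall geometry of Ref.~\cite{Dogge}, and it has $\bar m=\chi=k_0=1$. The assumptions also allow irregular glide planes and mixtures of different complexes.

We study the limit of large, weakly stressed and dilute samples,
\begin{equation}\label{lim}
N\to\infty,\qquad \sigma^2\ln N\to0,\qquad d/\ln(1/\sigma)\to\infty .
\end{equation}
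The symbol $\ll$ means that a ratio tends to zero. Positive constants $c,C$ depend only on $C_0,\bar m,\chi$. For a sufficiently small constant $c_*$ of this kind we set
\begin{equation}\label{tstar}
t_*=\infty\quad\mbox{if }\sigma^2N\ln N\le c_*,\qquad
t_*=\frac{c_*}{\sigma^4\ln^2N}\quad\mbox{otherwise.}
\end{equation}

\section{CREEP DYNAMICS}

The number of complexes that move together at time $t$ will turn out to be of order
\begin{equation}\label{n}
n=\Big(\frac{\sigma t\sqrt\chi}{\bar md}\Big)^{2/3}.
\end{equation}
Our main result is the following. {\em Assume (i)--(iv) and (\ref{lim}). If $t\le t_*$ and $k_0\ll n\ll N$, then}
\begin{equation}\label{main}
\gamma(t)\simeq A\Big(\frac{\chi^2\sigma t}{\bar md}\Big)^{1/3},\qquad
\frac1{\bar mN}\sum_a\dot x_a^2\simeq\frac{A\chi\sigma^2}{3\bar m^2n}\propto t^{-2/3},
\end{equation}
{\em where $\simeq$ means that the ratio tends to one in probability, and}
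\begin{equation}\label{A}
A=\frac43\Big\langle\max_y\,[B(y)-y^2/2]\Big\rangle=1.32826\ldots
\end{equation}
Here $B$ is a standard two-sided Brownian motion. The mean in (\ref{A}) is $0.996193\ldots$~\cite{Janson}.

For instance, take the simplest example with $N\sim\sigma^{-3}$ and $d=\ln^2(1/\sigma)$. The law then holds for $1\ll\sigma t/d\ll\sigma^{-3}/\ln^4(1/\sigma)$.

We prove (\ref{main}) in four steps, and then turn to finite-size effects and slip events.

\medskip
\noindent{\em 1. Forces between intact complexes.}
Let $\Omega$ be the convex set of configurations with $|\xi_j-\xi_j^0|\le\delta$ and $g_j\ge g_*$ for all $j$. We fix $\delta$ small and $g_*$ large, depending only on $C_0$. No annihilation takes place in $\Omega$.

Put $\phi(g)=ge^{-g}$, $\phi_j=\phi(g_j)$ and $\epsilon=\phi(g_*)$. By (\ref{f}), the sums of $s_as_bf$ and of $s_as_b\partial_x^2U$, evaluated at $x_b-x_a$ and taken over $a\in j$, $b\in j+1$, both equal $\phi_j[J_j+O(\delta+1/g_*)]$. Also $\phi(g+g')\le\phi(g)\phi(g')$ for $g,g'\ge2$. Hence, between members of complexes $i<k$, the potential and its first two derivatives are bounded by
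\begin{equation}\label{far}
C\epsilon^{k-i-1}\phi_l\qquad\mbox{for every } i\le l<k .
\end{equation}
Let $P_j$ be the total force that the complexes $i\le j$ exert on the complexes $k>j$. In $\Omega$ we obtain
\begin{equation}\label{P}
m_j\dot X_j=\sigma q_j+P_{j-1}-P_j,\qquad c\phi_j\le P_j\le C\phi_j\le1 .
\end{equation}
In particular $P_j<\sigma$ whenever $g_j\ge2\ln(1/\sigma)$. Assumption (i) gives
\begin{equation}\label{xi}
\frac{d}{dt}|\xi_j-\xi_j^0|\le-c|\xi_j-\xi_j^0|+C(\sigma+P_{j-1}+P_j).
\end{equation}

We also need a convexity property. Let $E_i$ be the energy of complex $i$ and $E_{ik}$ its interaction with complex $k$. For positive $N$-periodic weights with $|\ln(w_{i+1}/w_i)|\le1$, define
\[
E_w=\sum_{i=1}^Nw_i\Big(E_i+\sum_{k>i}E_{ik}\Big).
\]
Then $E_w$ {\em is convex on} $\Omega$. To see this, vary the gaps by $\Delta_i$ and the offsets by $\eta_i$. The terms $E_i$ contribute at least $c\sum w_i|\eta_i|^2$ to the second variation. By (ii) and Young's inequality, each pair of neighbors contributes at least
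\[
w_i\phi_i\big[c\Delta_i^2-C|\eta_i|^2-C|\eta_{i+1}|^2\big].
\]
By (\ref{far}) and the Cauchy-Schwarz inequality, all the remaining pairs contribute at most
\[
C\sum_{p\ge2}p(p+2)e^p\epsilon^{p-1}\;\sum_iw_i(\phi_i\Delta_i^2+|\eta_i|^2)
\]
in absolute value. The total is nonnegative for small $\epsilon$.

\medskip
\noindent{\em 2. Comparison with sticky particles.}
Fix a point $x$. Let $j(x,t)$ be the last complex with $X_j(t)\le x$, and put $j_0=j(x,0)$. Define sequences $M,Q,h$ that vanish at $j_0$ and have increments
\[
M_j-M_{j-1}=m_j,\qquad Q_j-Q_{j-1}=q_j,\qquad h_j-h_{j-1}=m_j[X_j(0)-x].
\]
We regard any sequence as a piecewise linear function of $M$, and write ${\rm conv}$ for its greatest convex minorant. Let
\[
I_j(t)=\int_0^tP_j\,dt',\qquad Y_j(t)=h_j+\sigma tQ_j-I_j(t).
\]
By (\ref{P}), $Y_j-Y_{j-1}=m_j[X_j(t)-x]$. Thus $Y$ is convex, its slope jumps by $g_j(t)$ at $M_j$, and it is minimal at $j(x,t)$.

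For sticky particles $Y$ would equal ${\rm conv}[h+\sigma tQ]$~\cite{hull}. We claim that, as long as the dislocations stay in $\Omega$,
\begin{equation}\label{sand}
{\rm conv}[(1-\alpha)h+\sigma tQ]-\sigma t\;\le\;Y(t)\;\le\;{\rm conv}[h+\sigma tQ],
\end{equation}
where $\alpha=2C_0\ln(1/\sigma)/d\to0$.

The upper bound holds because $I\ge0$ and $Y$ is convex. For the lower bound at a time $T$, take any affine function $\ell$ of $M$ such that $G=(1-\alpha)h+\sigma TQ-\ell\ge0$. For $0<t\le T$ set $Z_j=(t/T)G_j+\sigma t-I_j(t)$, so that
\begin{equation}\label{bar}
Y=[1-(1-\alpha)t/T]\,h+(t/T)\ell-\sigma t+Z .
\end{equation}
Since $G$ grows quadratically and $I$ is periodic, $Z$ attains its minimum, within a finite set of indices locally in time. At a minimizing index the slope jump of $Z$ is nonnegative. Equation (\ref{bar}) then gives $g_j(t)\ge\alpha g_j(0)\ge2\ln(1/\sigma)$, and therefore $\dot Z_j\ge\sigma-P_j>0$.

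So $\min_jZ_j$ increases with time. It tends to zero as $t\to0$, whence $Z(T)\ge0$. As $h\ge0$, Eq.~(\ref{bar}) yields $Y(T)\ge\ell-\sigma T$. Taking the supremum over $\ell$ proves (\ref{sand}).

\medskip
\noindent{\em 3. The complexes stay intact and in order.}
Put $\Lambda=\ln N$. By Hoeffding's inequality, with probability at least $1-1/N$,
\begin{equation}\label{good}
|Q_i-Q_j|\le C\sqrt{\Lambda|i-j|}\qquad\mbox{for all }|i-j|\le N .
\end{equation}
We show that on this event the trajectory remains in $\Omega$ up to time $2t_*$. Equation (\ref{sand}) controls only time integrals of the forces, so we need a separate bound on their instantaneous values.

Let $\bar s$ be the mean sign of the dislocations in the cell. In this step, positions $x_a$ and velocities $v_a$ are measured in the frame moving at velocity $\sigma\bar s$. The sequence $\tilde Q=Q-\bar sM$ is periodic and also obeys (\ref{good}). Suppose that the trajectory is in $\Omega$ up to a time $T$, and define
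\[
\nu=\min\big\{N,\max[1,(\Lambda\sigma^2T^2/d^2)^{1/3}]\big\},\qquad
V=\sigma\sqrt{\Lambda/\nu},\qquad R=\nu+\sqrt T .
\]
Note that $VT\le\nu d$ if $\nu<N$, and that $\nu d\le VT$ if $\nu>1$.

Choose $x$ in the middle of the initial gap $j$. Then $h_i\ge cd(i-j)^2$ and $Y_j=-I_j$. The lower bound in (\ref{sand}) gives
\begin{equation}\label{I}
I_j(T)\le\sigma T+\max_{k\ge0}\big[C\sigma T\sqrt{\Lambda\min(k,N)}-cdk^2\big]\le CV\nu T ,
\end{equation}
because the bracket is positive only if $\min(k,N)\le C\nu$.

Next, sum the equation of motion in (\ref{P}) over $\lceil\nu\rceil$ consecutive complexes and integrate in time. If $\nu<N$, their center of mass moves by at most $CVT\le C\nu d$. If $\nu=N$, it does not move. Each complex stays between the centers of mass of the two blocks adjacent to it, so
\begin{equation}\label{u}
|x_a(t)-x_a(0)|\le C\nu d,\qquad t\le T .
\end{equation}
It follows that, for a large enough $C$, any $C\nu$ consecutive gaps include one that exceeds $d/2C_0$. The force across that gap is less than $\sigma$.

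We now bound the velocities near a given complex $j$. We combine the regularizing estimate for convex gradient flows with exponential weights, both standard tools~\cite{tools}. Take $w_i=e^{-{\rm dist}(i,j)/R}$, with distances counted modulo $N$. Give each dislocation the weight of its complex, and put $W_w=\sum_aw_av_a^2$.

Let ${\cal H}$ be the Hessian of $E$. It is nonnegative by Step 1, and $|{\cal H}_{ab}|\le C\epsilon^p$ for complexes a distance $p$ apart. Since $\dot v=-{\cal H}v$, setting $\psi_a=\sqrt{w_a}\,v_a$ gives
\begin{equation}\label{mono}
\dot W_w=-2\sum_{a,b}{\cal H}_{ab}\psi_a\psi_b\cosh\Big(\frac12\ln\frac{w_a}{w_b}\Big)\le\frac{C}{R^2}W_w .
\end{equation}
Here we used $\cosh(p/2R)-1\le p^2e^p/R^2$. As $T\le R^2$, we have $W_w(T)\le CW_w(t)$ for all $t\le T$.

Now consider the convex function $F=E_w-\sigma\sum_aw_a(s_a-\bar s)x_a$. For $a$ in complex $k$,
\[
\partial_aF=-w_av_a+e_a,\qquad
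e_a=\sum_{i<k}(w_i-w_k)\partial_aE_{ik},\qquad |e_a|\le Cw_kP_{k-1}/R .
\]
Using $P_i^2\le P_i$, we get $-\dot F\ge\frac12W_w-CR^{-2}\sum_iw_iP_i$. Hence
\[
\int_0^T[F(t)-F(T)]\,dt\ge\frac12\int_0^TtW_w\,dt-\frac{CT}{R^2}\sum_iw_iI_i(T).
\]
On the other hand, convexity gives $F(t)-F(T)\le\sum_a\partial_aF(t)[x_a(t)-x_a(T)]$. Integrating this and using (\ref{u}), we find
\[
\int_0^T[F(t)-F(T)]\,dt\le\frac12\sum_aw_a[x_a(T)-x_a(0)]^2+\frac{C\nu d}{R}\sum_iw_iI_i(T).
\]
Together with (\ref{I})--(\ref{mono}), these two inequalities imply
\[
T^2W_w(T)\le C\Big[(\nu d)^2+V\nu T\Big(\frac{\nu d}{R}+\frac T{R^2}\Big)\Big]\sum_iw_i .
\]
If $\nu>1$, we have $\nu\le\nu d\le VT$, and so $W_w(T)\le CV^2\sum_iw_i$. If $\nu=1$, the same bound follows from $W_w(T)\le CW_w(0)$, since all initial speeds are at most $C\sigma$.

Finally, sum the equation of motion from gap $j$ to a gap within distance $C\nu$ whose force is below $\sigma$. The weights are bounded below on this range, and $\sum_iw_i\le C\min(N,R)$. The Cauchy-Schwarz inequality gives
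\begin{equation}\label{Pmax}
P_j(T)\le\sigma+C\sigma\sqrt{\Lambda\nu}+C\sqrt{\nu W_w(T)}\le C\sigma\sqrt{\Lambda\min(N,R)} .
\end{equation}

In the first case of (\ref{tstar}), the right side is at most $C\sqrt{c_*}$ for all $T$. In the second case, $T\le2t_*$ implies $\sigma^2\Lambda\sqrt T\le\sqrt{2c_*}$ and $\sigma^2\Lambda\nu\le\max[\sigma^2\Lambda,(2c_*/d)^{2/3}]\to0$. So all forces are at most $Cc_*^{1/4}$. For small $c_*$, Eqs.~(\ref{P}) and (\ref{xi}) then give $g_j\ge g_*+1$ and $|\xi_j-\xi_j^0|\le\delta/2$. The trajectory cannot reach the boundary of $\Omega$, and (\ref{sand}) holds up to $2t_*$.

\medskip
\noindent{\em 4. Andrade's law.}
From now on, averages over the dynamics are restricted to the event (\ref{good}). The local strain is the net sign carried past $x$, namely $\gamma(x,t)=-Q_{j(x,t)}$. Since the offsets are bounded,
\begin{equation}\label{avg}
\gamma(t)=\frac1L\int_0^L\gamma(x,t)\,dx+O(1/d).
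\end{equation}

Use the variable $y=M/\bar mn$, and measure $Y$ in units of $\bar mdn^2$, which equals $\sigma t\sqrt{\chi n}$ by (\ref{n}). By (iii), $h$ tends locally uniformly to $y^2/2$ in these units. By the invariance principle for bounded independent increments, $Q/\sqrt{\chi n}$ converges in law to $B(y)$.

To control the tails, let
\[
K=\sup_k\frac{|Q_{j_0+k}|}{\sqrt n+|k|/\sqrt n}.
\]
All moments of $K$ are bounded uniformly for $1\le n\le CN$. This follows from Doob's inequality on dyadic ranges of $|k|\le N$, and from the periodicity of the $q_j$ for larger $|k|$. Since $h_{j_0+k}\ge cd|k|(|k|-1)$, both rescaled bounds in (\ref{sand}) exceed $cy^2-C(1+K)^2$. Also $Y_{j_0}=-I_{j_0}\le0$. The minimizer of $Y$ therefore has $|y|\le C(1+K)$, and
\begin{equation}\label{mom}
|\gamma(x,t)|\le C\sqrt n\,(1+K)^2,\qquad I_{j_0}(t)\le C\sigma t\sqrt n\,(1+K)^2 .
\end{equation}

Locally uniform convergence, together with a common quadratic lower bound, implies convergence of the convex minorants. Both sides of (\ref{sand}) thus have the same limit, and
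\begin{equation}\label{Ylim}
Y/\bar mdn^2\to{\rm conv}[y^2/2+B(y)]
\end{equation}
in law. The limit has almost surely a unique minimizer $y_*$, which is also the minimizer of $y^2/2+B(y)$~\cite{Groeneboom}. This gives the whole distribution of the local strain,
\begin{equation}\label{local}
\gamma(x,t)/\sqrt{\chi n}\to-B(y_*) .
\end{equation}
By (\ref{mom}), all moments converge too.

The mean follows from scaling. The convex function $\lambda\mapsto\max_y[-\lambda B(y)-y^2/2]$ has derivative $-B(y_*)$ at $\lambda=1$, and its mean is proportional to $\lambda^{4/3}$. Hence $\langle-B(y_*)\rangle=A$.

For two points separated by a fixed fraction of $L$, the limiting Brownian motions are independent, because $n\ll N$. By (\ref{mom}) and dominated convergence in (\ref{avg}), the first two moments of $\gamma(t)/\sqrt{\chi n}$ tend to $A$ and $A^2$. This proves the first relation in (\ref{main}).

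For the second, let $W=\sum_a\dot x_a^2$. The energy balance reads
\[
\int_0^tW\,dt'=\sigma L\gamma(t)-E(t)+E(0).
\]
By (\ref{far}) and (\ref{P}), $|E(t)-E(0)|\le C\sum_j(\sigma+P_j+|\xi_j-\xi_j^0|)$. By (\ref{xi}) and (\ref{mom}), the time average of this over $[0,2t]$ has mean at most $CN\sigma\sqrt n\ll\sigma L\sqrt n$. Therefore the function
\[
\vartheta\mapsto\frac1{\sigma L\sqrt{\chi n}}\int_0^{\vartheta t}W\,dt'
\]
converges in probability to $A\vartheta^{1/3}$ in $L^1[\frac12,2]$. It is concave, because $\dot W=-2\dot x\cdot{\cal H}\dot x\le0$. Its derivative at $\vartheta=1$ must then converge to $A/3$. Thus $W\simeq A\sigma L\sqrt{\chi n}/3t$, which completes the proof of (\ref{main}).

The time (\ref{tstar}) is close to the longest for which Step 3 can hold. In $\Omega$ we have $I_j\le t$. But by (\ref{Ylim}), $I_{j_0}/(\sigma t\sqrt{\chi n})$ has an almost surely positive limit, since a Brownian path has no supporting line at the origin. If $\sigma^2n\to\infty$ with $k_0\ll n\ll N$, the system has therefore left $\Omega$ with probability tending to one. In such samples the exit time lies between the orders $\sigma^{-4}/\ln^2N$ and $\sigma^{-4}d$.

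\medskip
\noindent{\em Finite size and linear creep.}
Let now $t\le t_*$ and $(n/N)^{3/2}\to\vartheta\in(0,\infty)$. We repeat Step 4 with $N$ as the unit of labels and $L$ as the unit of $x$. The walk converges to $B(y)=\zeta y+\beta(y)$, where $\zeta$ is a standard Gaussian variable and $\beta$ is an independent Brownian bridge extended with period one.

Let $y(x)$ minimize $(y-x)^2/2\vartheta+B(y)$. It is unique except at countably many $x$. The bound (\ref{mom}) is now uniform in $x$, because $K\le C\max_{|i-j|\le N}|Q_i-Q_j|/\sqrt N$. Equation (\ref{avg}) then shows that $\gamma(t)/\sqrt{\chi N}$ converges in law to $\int_0^1[B(x)-B(y(x))]\,dx$.

To separate the drift, let $y_0(x)$ be the minimizer for $\zeta=0$. Completing the square gives $y(x)=y_0(x-\vartheta\zeta)$. Moreover $\int_0^1[x-y_0(x)]\,dx=0$, since the integrand is $\vartheta$ times the derivative of the periodic minimum value. We obtain the crossover function
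\begin{equation}\label{fss}
\frac{\gamma(t)}{\sqrt{\chi N}}\to\vartheta\zeta^2+\int_0^1[\beta(x)-\beta(y_0(x))]\,dx .
\end{equation}

The first term is linear creep, carried by the net sign of the sample. The second is the transient strain. Since $0\le\beta(y_0)-\min\beta\le1/(8\vartheta)$, it saturates at $\int_0^1(\beta-\min\beta)\,dx$. By Vervaat's theorem, a bridge read cyclically from its minimum is a Brownian excursion~\cite{Vervaat}. The total transient strain, in units of $\sqrt{\chi N}$, is thus distributed as the excursion area. This is the {\em Airy distribution}, with mean $\sqrt{\pi/8}$. Andrade creep ends at a time of order $dN^{3/2}/\sigma$.

\medskip
\noindent{\em Slip events.}
We return to $k_0\ll n\ll N$, with $t\ll t_*$. The argument for (\ref{Ylim}) applies jointly at all times $\vartheta t$. In the limit, the complex with label $y$ sits at a position $X(y,\vartheta)$, in units of $nd$, equal to the slope of ${\rm conv}[y^2/2+\vartheta B(y)]$. This is the inviscid Burgers flow with white-noise initial velocity. The remaining statements concern this limiting flow.

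Groeneboom proved that for $\vartheta=1$ the minorant is piecewise linear, and that its vertices form a stationary point process of finite density~\cite{Groeneboom}. This density equals $A$, so by scaling it is $A\vartheta^{-2/3}$ at time $\vartheta$. Vertices can only disappear. Indeed, the function at an earlier time is a convex combination of the later one and the parabola, so a later vertex is also an earlier one.

Each linear piece $[y_1,y_2]$ is a group of dislocations with mass $\mu=y_2-y_1$, velocity $u=[B(y_2)-B(y_1)]/\mu$ and position $(y_1+y_2)/2+\vartheta u$. We call its run, from the collision that creates it to the next one, a {\em slip event}. For a run of duration $T$ there are two natural magnitudes,
\[
S=\mu|u|T,\qquad S'=\mu u^2T .
\]
The first is the time integral of $\sum|v_a|$ over the group, the signal used in Ref.~\cite{Miguel01}. The second is the plastic slip produced. Let ${\cal N}$ and ${\cal N}'$ be the mean numbers of events above a given magnitude, per unit of $y$ and over the whole evolution. Then
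\begin{equation}\label{av}
{\cal N}(S)=c_1S^{-1/2},\qquad{\cal N}'(S')=c_2S'^{\,-2/3},\qquad0<c_1,c_2<\infty .
\end{equation}

To prove this, note that the law of the flow is invariant under $y\to\lambda y$, $B\to\lambda^{1/2}B$, $\vartheta\to\lambda^{3/2}\vartheta$. Hence ${\cal N}(\lambda^2S)={\cal N}(S)/\lambda$ and ${\cal N}'(\lambda^{3/2}S')={\cal N}'(S')/\lambda$. This gives (\ref{av}), provided that the constants are neither zero nor infinite. They are not zero, since otherwise no group would move and the vertex density could not decay.

To see that they are finite, consider first the runs that end after $\vartheta=1$. Each is either present at $\vartheta=1$ or is born through the loss of a vertex present at that time. Their density is at most $2A$. Among the other runs, those of magnitude above one have density at most the total magnitude per unit of $y$. This is at most $\int_0^1\langle|u|\rangle\,d\vartheta$ for $S$ and $\int_0^1\langle u^2\rangle\,d\vartheta$ for $S'$, where $u$ is taken at a fixed label.

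Now $\vartheta u$ is the mean of $X-y$ over a group. By stationarity and Jensen's inequality, $\langle u^2\rangle\le\langle X(0,\vartheta)^2\rangle/\vartheta^2$. Furthermore, $X(0,1)>x$ exactly when the minimizer of $(y-x)^2/2+B(y)$ is negative, and that minimizer is distributed as $x+y_*$. So $X(0,1)$ has the law of $-y_*$, whose moments are finite by Step 4. Hence $\langle u^2\rangle\le\langle y_*^2\rangle\vartheta^{-2/3}$, and both integrals converge.

\section{CONCLUSIONS AND DISCUSSION}

We have shown that elastic interactions and linear drag suffice to produce Andrade creep, with an exponent of exactly $1/3$. In physical units the strain is
\[
1.32826\,\frac bH\Big(\frac{\chi^2v_0t}{\bar md}\Big)^{1/3},
\]
where $v_0$ is the speed of a free dislocation under the applied stress. The structure of the complexes enters only through $\bar m$ and $\chi$. Hardening arises because the net sign of a moving group grows as the square root of its size, while its drag grows linearly.

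No tuning to a finite critical stress is needed. At low enough stress only the sample size cuts off the power law, as is also seen numerically in square cells~\cite{Ispanovity}. The amplitude (\ref{A}), the local distribution (\ref{local}) and the crossover (\ref{fss}) are predictions with no adjustable parameters.

The proof has definite limits. It concerns long, dilute cells, and it takes the repelling complexes and their independent signs as the initial ensemble. We have not derived this ensemble from the relaxation of uniformly random dislocations. Nor have we shown that the same mechanism operates in the square cells of Ref.~\cite{Miguel01}, although the rate exponent $0.65$ measured there is close to $2/3$. The exponents in (\ref{av}) lie on either side of the measured avalanche exponent $0.6$, but they describe the runs of individual groups in primary creep, whereas the measurement used threshold crossings of a global signal with active sources. Extending the derivation to active sources, and to times at which groups begin to yield internally, remains open.

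\begin{references}

\bibitem{Andrade} E.N. da C. Andrade, Proc. R. Soc. A {\bf 84}, 1 (1910).

\bibitem{Mott} N.F. Mott, Phil. Mag. {\bf 44}, 742 (1953); A.H. Cottrell, Phil. Mag. Lett. {\bf 84}, 685 (2004); F. Louchet and P. Duval, Int. J. Mater. Res. {\bf 100}, 1433 (2009).

\bibitem{Miguel01} M.-C. Miguel, A. Vespignani, S. Zapperi, J. Weiss, and J.-R. Grasso, {\it Complexity in dislocation dynamics: model}, cond-mat/0105035; see also Nature {\bf 410}, 667 (2001).

\bibitem{Miguel02} M.-C. Miguel, A. Vespignani, M. Zaiser, and S. Zapperi, Phys. Rev. Lett. {\bf 89}, 165501 (2002).

\bibitem{Csikor} F.F. Csikor, M. Zaiser, P.D. Isp\'anovity, and I. Groma, arXiv:0811.1192.

\bibitem{Laurson} L. Laurson, J. Rosti, J. Koivisto, A. Miksic, and M.J. Alava, arXiv:1105.0317.

\bibitem{Ispanovity} P.D. Isp\'anovity {\it et al.}, Phys. Rev. Lett. {\bf 107}, 085506 (2011); Phys. Rev. Lett. {\bf 112}, 235501 (2014).

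\bibitem{Dogge} M.M.W. Dogge, R.H.J. Peerlings, and M.G.D. Geers, Adv. Model. Simul. Eng. Sci. {\bf 2}, 29 (2015).

\bibitem{Geers} M.G.D. Geers, R.H.J. Peerlings, M.A. Peletier, and L. Scardia, arXiv:1205.1042; P. van Meurs and A. Muntean, arXiv:1411.0870.

\bibitem{Meurs} P. van Meurs, {\it Many-particle limits and non-convergence of dislocation wall pile-ups}, arXiv:1704.01711.

\bibitem{Cremer} P. Cremer and H. L\"owen, arXiv:1308.1520.

\bibitem{sticky} J.M. Burgers, {\it The Nonlinear Diffusion Equation} (Reidel, Dordrecht, 1974); G.F. Carnevale, Y. Pomeau, and W.R. Young, Phys. Rev. Lett. {\bf 64}, 2913 (1990); L. Frachebourg, Phys. Rev. Lett. {\bf 82}, 1502 (1999).

\bibitem{Janson} S. Janson, G. Louchard, and A. Martin-L\"of, Electron. J. Probab. {\bf 15}, 1893 (2010).

\bibitem{hull} Ph.A. Martin and J. Piasecki, J. Stat. Phys. {\bf 76}, 447 (1994); Y. Brenier and E. Grenier, SIAM J. Numer. Anal. {\bf 35}, 2317 (1998).

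\bibitem{tools} H. Brezis, {\it Op\'erateurs maximaux monotones} (North-Holland, Amsterdam, 1973); E.B. Davies, {\it Heat Kernels and Spectral Theory} (Cambridge University Press, 1989).

\bibitem{Groeneboom} P. Groeneboom, Probab. Theory Relat. Fields {\bf 81}, 79 (1989); {\it Vertices of the least concave majorant of Brownian motion with parabolic drift}, arXiv:1011.0028.

\bibitem{Vervaat} W. Vervaat, Ann. Probab. {\bf 7}, 143 (1979). The same functional appears for interfaces in S.N. Majumdar and A. Comtet, Phys. Rev. Lett. {\bf 92}, 225501 (2004).

\end{references}
\end{document}
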